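\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Htr}{H^2_{\mathrm{tr}}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Imm}{Im}

\title[A short proof of the linear bound for $b_2$]{A Short Proof of the Linear Bound for the Second Betti Number of Hyperk\"ahler Manifolds}
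\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fu, Wang and Zheng that a compact irreducible hyperk\"ahler manifold of complex dimension $2n\ge10$ has $b_2\le 8n+13$. Like theirs, it starts from the SYZ theorem and the projective-space base theorem, and counts the ramification of a Lagrangian fibration along a line. We bound the ramification from above by applying Liouville's theorem to one subharmonic function, built from Riemann's theta function. No classification of singular fibres and no compactified moduli space is needed, and the argument works for all $2n\ge6$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

By an \emph{IHS manifold}, or compact irreducible hyperk\"ahler manifold, we mean a compact K\"ahler manifold $X$ with $\pi_1(X)=1$ whose holomorphic two-forms are the multiples of one symplectic form $\sigma$. Its complex dimension is denoted by $2n$ and its second Betti number by $b_2(X)$.

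The known examples with $n\ge2$ have $b_2=23$ or $7$ (the two series of Beauville~\cite{Beauville}) and $b_2=8$ or $24$ (the two examples of O'Grady). The inequality $b_2\le23$ holds for $n=2$ by Guan~\cite{Guan}, and for $n=3$ by Fu, Wang, Wang and Zheng~\cite{FWWZ}.

For $n\ge5$, Fu, Wang and Zheng~\cite[Theorem~1.1]{FWZ} obtained $b_2\le8n+13$. By a much longer argument, which reconstructs a K3 surface, they have since reached the sharp bound $b_2\le23$ for $n\ge10$~\cite{FWZhigh}. Both proofs rest on the SYZ theorem and on the theorem that the base of a Lagrangian fibration is $\PP^n$, which are recalled in Theorem~\ref{thm:inputs}. Starting from the same results, we give a simpler proof of the linear bound.

\begin{theorem}\label{thm:main}
Every IHS manifold $X$ of complex dimension $2n$ with $n\ge3$ satisfies
\[
  3\le b_2(X)\le 8n+13.
\]
\end{theorem}

We keep the framework of~\cite{FWZ}. After a deformation, $X$ is fibred over $\PP^n$. Let $T_s$ be the local monodromies on the first homology of the fibres along a general line, and put $\kappa=\sum_s\rk(T_s-1)$. The theorem follows from the two inequalities
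\begin{equation}\label{eq:two-bounds}
  b_2(X)+4n-2\le\kappa\le12n+11.
\end{equation}
The first is an Euler characteristic count. Most of the work in~\cite{FWZ} goes into the second, and this is the part that we replace.

Our model is the discriminant of an elliptic K3 surface, a polynomial of degree $24$ that vanishes at the singular values. We construct a substitute $u$ for the logarithm of its absolute value. The fourth power of a smooth fibre is isogenous to a principally polarized abelian variety $Z_t$, and $u(t)$ is a suitably normalized average of $\log|\theta|$ over $Z_t$. This function is subharmonic, grows at most like $12(n+1)\log|t|$, and has a logarithmic singularity of weight at least $\rk(T_s-1)$ at each $s$. If $\kappa\ge12(n+1)$, Liouville's theorem forces $u$ to be harmonic away from these points. Then the theta divisor does not move in the underlying real torus, and linear algebra gives a contradiction.

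In this way we dispense with the following ingredients of~\cite{FWZ}:
\begin{itemize}
\item the exclusion of multiple fibres and the classification of singular fibres~\cite{KOS,Kim};
\item the identification of the extended Hodge bundle with $T_{\PP^n}$;
\item the explicit computation of the integral monodromy after Zarhin's trick;
\item the perfect cone compactification, and Shepherd-Barron's theorems on the nefness and the exceptional locus of $12\lambda-D$~\cite{SB1,SB2};
\item Varvak's theorems on monodromy and Mumford--Tate groups, and the Shephard--Todd classification.
\end{itemize}
In their place we use standard Hodge theory, basic properties of $\theta$, and the theorem of Mordell and Ko on sums of squares of linear forms.

\begin{remark}
The Shephard--Todd classification is the source of the hypothesis $n\ge5$ in~\cite{FWZ}. For $n=4$, Theorem~\ref{thm:main} gives $b_2\le45$, where~\cite{FWZ} proves $b_2\le46$ and announces $b_2\le24$.
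\end{remark}

\medskip
\noindent\textbf{Attribution.}
Propositions~\ref{prop:model} and~\ref{prop:lower} are due to Fu, Wang and Zheng, and we reprove them along the lines of~\cite{FWZ,FWZhigh}. Also theirs are the use of Zarhin's trick~\cite{Zarhin} in this problem and the idea of showing that local monodromies cannot permute summands. Hamiltonian flows on singular fibres were studied by Hwang and Oguiso~\cite{HO}, and Lemma~\ref{lem:global} is well known (compare~\cite{Oguiso}). Obtaining the slope $12$ by averaging theta constants goes back to Weissauer~\cite{Weissauer}. The average of $\log\|\theta\|$ appears in the height formulas of Autissier~\cite{Autissier} and de Jong--Shokrieh~\cite{dJS}. Lemma~\ref{lem:cusp} and Proposition~\ref{prop:liouville} are a direct analytic form of the latter authors' lower bound for the Faltings height by tropical moments.

\section{Reduction to a fibration over a line}\label{sec:reduction}

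\subsection{A projective model of Picard number two}

The Beauville--Bogomolov--Fujiki form $q$ on $H^2(X,\Z)$ has signature $(3,b_2(X)-3)$, so $b_2(X)\ge3$. From now on we may suppose that $b_2(X)\ge5$. We quote three results on Lagrangian fibrations, which are always understood to have connected fibres and a normal projective base.

\begin{theorem}\label{thm:inputs}
Let $X$ be an IHS manifold of dimension $2n$.
\begin{enumerate}
\item[\textup{(i)}] \textup{(Engel--Mauri~\cite[Theorem~1.2]{EM})} If $\ell\in\NS(X)$ is nonzero and nef with $q(\ell)=0$, then a multiple of $\ell$ defines a Lagrangian fibration.
\item[\textup{(ii)}] \textup{(Matsushita~\cite{Matsushita})} If a multiple of $\ell$ defines a Lagrangian fibration, then the same holds on every small deformation of $X$ on which $\ell$ has type $(1,1)$.
\item[\textup{(iii)}] \textup{(OpenAI~\cite[Theorem~1.1]{base}; see also~\cite{Liu})} If $X$ is projective, then the base of every Lagrangian fibration of $X$ is $\PP^n$.
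\end{enumerate}
\end{theorem}

Part (iii) relies on~\cite[Proposition~7.6]{base}, which is the standing assumption of~\cite{FWZ}. According to~\cite[\S1]{FWZhigh}, Z.~Liu and Z.~Xu have since given independent proofs of that proposition.

\begin{proposition}\label{prop:model}
Some deformation of $X$ is projective, has Picard number two, and carries a Lagrangian fibration onto $\PP^n$.
\end{proposition}
\begin{proof}
Meyer's theorem provides a nonzero $\ell\in H^2(X,\Z)$ with $q(\ell)=0$. By surjectivity of the period map~\cite{Huybrechts}, we may assume that $\NS(X)_\Q=\Q\ell$. Every curve class is then a multiple of $q(\ell,-)$, which has no zero on the positive cone. Hence the positive cone is the K\"ahler cone~\cite{Boucksom}, so one of $\pm\ell$ is nef and (i) applies.

Let $h$ be a rational class close to a K\"ahler class. There are periods orthogonal to $\ell$ and $h$ close to the period of $X$. A very general one gives a deformation with $\NS_\Q=\Q\ell\oplus\Q h$, and it is projective because $q(h)>0$~\cite{Huybrechts}. Now apply (ii) and (iii).
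\end{proof}

We therefore fix a Lagrangian fibration $f\colon X\to\PP^n$ with $\NS(X)_\Q=\Q\ell\oplus\Q h$, where $\ell$ now denotes the pullback of the hyperplane class and $h$ is an integral ample class. The smooth fibres $X_t$ are abelian varieties. The Hodge structure
\[
  \Htr=\NS(X)_\Q^\perp\subset H^2(X,\Q)
\]
has dimension $b_2(X)-2$. It is polarizable, has $h^{2,0}=1$ and contains no nonzero Hodge class, so it is simple.

\subsection{Monodromy along a general line}

Let $L\subset\PP^n$ be a general line. By Bertini's theorem, $f$ is transversal to $L$, and $Y=f^{-1}(L)$ is a connected projective manifold of dimension $n+1$. Let $S\subset L$ be the set of singular values, and let $j\colon L^\circ=L\setminus S\to L$ be the inclusion. Choose affine coordinates $t,z_2,\dots,z_n$ on $\PP^n$ in which $L$ is the $t$-axis and $\infty\notin S$. Thus $S\subset\C$.

Fix $t_0\in\C\setminus S$ and put
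\[
  \Lambda=H_1(X_{t_0},\Z),\qquad V=\Lambda\otimes\R.
\]
The class $h$ gives a symplectic form $E$ on $V$ that is integral on $\Lambda$. We use $E$ to identify $V$ with $H^1(X_{t_0},\R)$, where $E$ becomes a nonzero multiple of $(\alpha,\beta)\mapsto\int_{X_{t_0}}\alpha\beta h^{n-1}$. The monodromy group $\Gamma$ over $L^\circ$ preserves $\Lambda$ and $E$. It is generated by the local monodromies $T_s$, $s\in S$, taken along a standard system of loops. Put
\[
  r_s=\rk(T_s-1),\qquad \kappa=\sum_{s\in S}r_s.
\]

\begin{lemma}\label{lem:global}
We have $V^\Gamma=0$, and in particular $S\ne\emptyset$. If $W\ne0$ is a $\Gamma$-stable subspace of $V$ on which $E$ is nondegenerate, then $W=V$.
\end{lemma}
\begin{proof}
By the Zariski--Lefschetz theorem, $\Gamma$ is the full monodromy group of $f$. The global invariant cycle theorem~\cite[Th\'eor\`eme~4.1.1]{Deligne} therefore identifies $H^i(X_{t_0},\R)^\Gamma$ with the image of $H^i(X,\R)$. For $i=1$ this image is zero. The classes $\ell$ and $\sigma$ vanish on $X_{t_0}$, and so does $\Htr$, because it is simple. For $i=2$ the image is thus spanned by $h$. In other words, every $\Gamma$-invariant alternating form on $V$ is a multiple of $E$. Apply this to the form $E|_W\oplus0$ on $W\oplus W^\perp$.
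\end{proof}

The next lemma is all that we need to know about the singular fibres.

\begin{lemma}\label{lem:local}
For each $s\in S$ there is a decomposition $V=V_s\oplus V_s^\perp$ with $\dim V_s=2$ such that $T_s$ is the identity on $V_s^\perp$.
\end{lemma}
\begin{proof}
Let $F$ be the fibre over $s$ with its reduced structure. The functions $t,z_2,\dots,z_n$ Poisson commute on $f^{-1}(\C^n)$, so the Hamiltonian flows of $z_2,\dots,z_n$ define an action of $\C^{n-1}$ on $F$. By transversality, $dz_2,\dots,dz_n$ are independent at every point of $F$. Hence all orbits have dimension $n-1$.

Let $G$ be the Zariski closure of the image of $\C^{n-1}$ in $\Aut^0(F)$. It is a connected commutative algebraic group, so a closed orbit $O=Gx$ is an abelian variety, and $\dim O\ge n-1$. Pull back $h$ by the action $G\times F\to F$, and write its K\"unneth decomposition as
\[
  h_G+c+h,\qquad h_G\in H^2(G,\R),\quad c\in H^1(G,\R)\otimes H^1(F,\R).
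\]
The class $h_G$ is the pullback of the ample class $h|_O$, and $H_1(G,\R)\to H_1(O,\R)$ is onto. As an alternating form on $H_1(G,\R)$, the class $h_G$ therefore has rank $2\dim O\ge2n-2$.

Since $\dim F=n$, we have $h^{n+1}=0$ on $F$, and so $(h_G+c+h)^{n+1}=0$. The component of bidegree $(2,2n)$ gives
\begin{equation}\label{eq:kunneth}
  2h_Gh^n+nc^2h^{n-1}=0.
\end{equation}
For $t\in L^\circ$ near $s$, the specialization map $H^*(F,\R)\to H^*(X_t,\R)$ is a ring homomorphism whose image is fixed by $T_s$. Let $\varphi\colon H_1(G,\R)\to H^1(X_t,\R)$ be contraction with $c$ followed by specialization. Then~\eqref{eq:kunneth} yields
\[
  h_G(\gamma,\gamma')\int_{X_t}h^n=n\int_{X_t}\varphi(\gamma)\varphi(\gamma')h^{n-1}.
\]
Hence $E$ has rank at least $2n-2$ on $\ker(T_s-1)$. Take for $V_s^\perp$ a nondegenerate subspace of $\ker(T_s-1)$ of dimension $2n-2$.
\end{proof}

On $V_s$, the operator $T_s$ has determinant one and integral trace. By the monodromy theorem its eigenvalues $\zeta_s^{\pm1}$ are roots of unity, so their order $d_s$ lies in $\{1,2,3,4,6\}$. Moreover,
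\begin{equation}\label{eq:ranks}
  r_s\le1\quad\text{if }d_s=1,\qquad\qquad r_s=2\quad\text{if }d_s>1.
\end{equation}

\section{The lower bound for the ramification}\label{sec:lower}

\begin{proposition}\label{prop:lower}
We have $\kappa\ge b_2(X)+4n-2$.
\end{proposition}
\begin{proof}
Let $\mathcal R^i$ be the local system on $L^\circ$ with fibres $H^i(X_t,\R)$. The stalks of $j_*\mathcal R^1$ have dimension $2n$ on $L^\circ$ and $2n-r_s$ at $s$, so $\chi(L,j_*\mathcal R^1)=4n-\kappa$. Its $H^0$ vanishes by Lemma~\ref{lem:global}, and its $H^2$ vanishes by duality. Thus $h^1(L,j_*\mathcal R^1)=\kappa-4n$.

As $\dim Y>n$, the form $\sigma|_Y$ is nonzero, and the simple Hodge structure $\Htr$ embeds in $H^2(Y,\Q)$. It remains embedded after restriction to $Y^\circ=f^{-1}(L^\circ)$, because the kernel of this restriction is spanned by divisor classes.

By the decomposition theorem~\cite{BBD}, the derived direct image of $\R_Y$ on $L$ is the sum of the complexes $j_*\mathcal R^i[-i]$ and a complex $K$ supported on $S$. Hence
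\[
  H^2(Y,\R)\simeq H^0(L^\circ,\mathcal R^2)\oplus H^1(L,j_*\mathcal R^1)\oplus H^2(L,\R)\oplus\mathbb H^2(L,K).
\]
The projection to the first summand is restriction to the smooth fibres, which kills $\Htr$. The last two summands restrict to zero on $Y^\circ$, since $S\ne\emptyset$. So $\Htr\otimes\R$ projects injectively to the second summand, and $b_2(X)-2\le\kappa-4n$.
\end{proof}

\section{The upper bound via theta functions}\label{sec:upper}

\subsection{The norm of a volume form}

Adjunction gives $K_Y\simeq f^*\mathcal O_L(n-1)$. Choose a holomorphic $(n+1)$-form $\Omega$ on $Y$ with divisor $(n-1)X_\infty$. For $t\in\C\setminus S$, the equation $\Omega=dt\wedge\Omega_t$ defines a nowhere vanishing holomorphic $n$-form $\Omega_t$ on $X_t$. Put
\[
  \|\Omega_t\|^2=\Bigl|\int_{X_t}\Omega_t\wedge\overline{\Omega}_t\Bigr|,\qquad \nu(t)=-\log\|\Omega_t\|.
\]

\begin{lemma}\label{lem:volume}
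The function $\nu$ has the following properties.
\begin{enumerate}
\item[\textup{(i)}] $\nu(t)=(n+1)\log|t|+O(1)$ as $t\to\infty$.
\item[\textup{(ii)}] $\nu$ is bounded above near every $s\in S$.
\item[\textup{(iii)}] If $d_s>1$, then $\nu(t)\le(1/d_s+o(1))\log|t-s|$ as $t\to s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Along the smooth fibre $X_\infty$, the form $\Omega$ vanishes to order $n-1$ and $dt$ has a double pole. This gives (i).

For (ii), fix a K\"ahler metric on $Y$. The pointwise norm $|\Omega_t|=|\Omega|/|dt|$ is bounded below by a positive constant for $t$ near $s$, and all smooth fibres have the same volume.

For (iii), substitute $t-s=w^{d_s}$, which makes the monodromy unipotent. By the nilpotent orbit theorem and the norm estimates of Schmid~\cite{Schmid}, the spaces $H^{1,0}(X_t)$ extend over $w=0$ to a subbundle $\mathcal H$ of the canonical extension, and a local generator $\eta$ of $\det\mathcal H$ satisfies
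\[
  \log\|\eta\|=O\bigl(\log\log|w|^{-1}\bigr).
\]
A generator of the covering group acts on the central fibre of the canonical extension as the semisimple part of $T_s$, and it preserves the Lagrangian subspace $\mathcal H_0$. Since $\zeta_s\ne1$, this subspace is the sum of a line in $V_s\otimes\C$ and a Lagrangian subspace of $V_s^\perp\otimes\C$. The action on $\det\mathcal H_0$ is therefore multiplication by $\zeta_s^{\pm1}\ne1$. In particular, $\det\mathcal H$ has no invariant generator at $w=0$.

Write $\eta=\psi(w)\Omega_t$. By (ii), $|\psi|$ is bounded by a power of $\log|w|^{-1}$, so $\psi$ extends holomorphically to $w=0$. As $\Omega_t$ is invariant, we must have $\psi(0)=0$. Hence
\[
  \nu=\log|\psi|-\log\|\eta\|\le(1+o(1))\log|w|.\qedhere
\]
\end{proof}

\subsection{A principal polarization on the fourth power}

We use a variant of Zarhin's trick with two squares in place of four. It produces four copies of $V$ rather than eight, and this keeps us in the range of the Mordell--Ko theorem.

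\begin{lemma}\label{lem:zarhin}
There is a $\Gamma$-stable lattice $\Lambda'\subset V^4$ on which $E^{\oplus4}$ is integral and unimodular.
\end{lemma}
\begin{proof}
Write $M^\#$ for the $E$-dual of a lattice $M$. The lattices containing $\Lambda$ on which $E$ is integral all lie in $\Lambda^\#$. Let $M$ be maximal among those that are $\Gamma$-stable, and let $e$ be the exponent of $M^\#/M$. If $p^2\mid e$ for a prime $p$, then $E$ is still integral on the larger lattice $M+(e/p)M^\#$, which is impossible. So $e$ is squarefree. Since $-1$ is a sum of two squares modulo every prime, there are integers $\alpha,\beta$ with $e\mid1+\alpha^2+\beta^2$. Put
\[
  \Lambda'=M^4+\bigl\{(x,\;y,\;\alpha x+\beta y,\;\beta x-\alpha y):x,y\in M^\#\bigr\}.
\]
Two vectors of the second summand pair to $(1+\alpha^2+\beta^2)\bigl(E(x,x')+E(y,y')\bigr)\in\Z$, so $E^{\oplus4}$ is integral on $\Lambda'$. It is unimodular because $[\Lambda':M^4]^2=|M^\#/M|^4$ is the discriminant of $M^4$.
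\end{proof}

Let $\mathcal U$ be the universal cover of $\C\setminus S$. For $t\in\mathcal U$, parallel transport from $H_1(X_t,\R)$ gives a complex structure $J_t$ on $V$, polarized by $E$. Conjugation by $\Gamma$ permutes the $J_t$. Equipped with $J_t$ and $E^{\oplus4}$, the real torus $V^4/\Lambda'$ is a principally polarized abelian variety $Z_t$ of dimension $g=4n$. Its isomorphism class depends only on the image of $t$ in $\C\setminus S$. A symplectic basis of $\Lambda'$ gives a holomorphic period matrix $\tau(t)$ on $\mathcal U$.

\subsection{A subharmonic function}

For a symmetric matrix $A$, write $A[x]=x^{\mathsf t}Ax$. For a period matrix $\tau$ and $a,b\in\R^g$, put
\[
  \theta_{a,b}(\tau)=\sum_{m\in\Z^g}e^{\pi i\tau[m+a]+2\pi i(m+a)\cdot b},\qquad
  \Phi(\tau)=\int_{[0,1]^{2g}}\log|\theta_{a,b}(\tau)|\,da\,db.
\]
On $Z=\C^g/(\tau\Z^g+\Z^g)$, the function
\[
  \|\theta\|(\tau a+b)=(\det\Imm\tau)^{1/4}|\theta_{a,b}(\tau)|
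\]
is the Hermitian norm of the section that defines the theta divisor, so its logarithm is integrable. By the theta transformation formula~\cite[\S8.6]{BL}, a change of symplectic basis only translates this function on $Z$. Consequently the mean value of $\log\|\theta\|$, namely
\[
  I(Z)=\Phi(\tau)+\tfrac14\log\det\Imm\tau,
\]
depends only on the principally polarized abelian variety $Z$. Parseval's identity in $b$ and a Gaussian integral in $a$ show that $\|\theta\|^2$ has mean value $2^{-g/2}$. By concavity of the logarithm,
\begin{equation}\label{eq:negative}
  I(Z)\le0.
\end{equation}

We define a real-valued function on $\C\setminus S$ by
\[
  u(t)=6I(Z_t)+12\nu(t).
\]

\begin{lemma}\label{lem:subharmonic}
On $\mathcal U$, the difference $u-6\,\Phi\circ\tau$ is harmonic, and $u$ is subharmonic.
\end{lemma}
\begin{proof}
The family $Z_t$ carries two volume forms that depend holomorphically on $t$: the standard one of $\C^g$, and the product of four copies of $\Omega_t$. Up to constants, their squared norms are $\det\Imm\tau(t)$ and $\|\Omega_t\|^8$. The ratio of the two forms is a holomorphic function of $t$ without zeros. Hence $\log\det\Imm\tau+8\nu$ is harmonic, which is the first assertion.

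Each function $\log|\theta_{a,b}\circ\tau|$ is subharmonic or identically $-\infty$, and these functions are locally bounded above, uniformly in $(a,b)$. So their average $\Phi\circ\tau$ is subharmonic.
\end{proof}

The theorem of Mordell and Ko~\cite{Mordell,Ko} states that a positive definite quadratic form in at most five variables with integral Gram matrix is a sum of squares of integral linear forms.

\begin{lemma}\label{lem:cusp}
If $r_s=1$, then $I(Z_t)\le(1/6+o(1))\log|t-s|$ as $t\to s$.
\end{lemma}
\begin{proof}
Let $w=(t-s)/\rho$, where $\rho>0$ is so small that the disc $|w|\le1$ contains no other point of $S$. On $\Lambda'$, the operator $T_s-1$ has square zero and rank four. In a suitable symplectic basis the period matrix therefore takes the usual form~\cite{Schmid}
\[
  \tau=\frac{\log w}{2\pi i}\,B+\tau_0(w),
\]
where $\tau_0$ is holomorphic on the closed disc and $B$ is an integral positive semidefinite symmetric matrix of rank four. For some $\varepsilon>0$ we have $\Imm\tau_0[x]\ge\varepsilon|x|^2$ for all $x\in\R^g$ on the circle $|w|=1$. By the minimum principle, the same holds on the whole disc.

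Apply the Mordell--Ko theorem to the form induced by $B$ on $\Z^g/\ker B\simeq\Z^4$. It gives $B[x]=\sum_{i=1}^k l_i(x)^2$ with nonzero integral linear forms $l_i$, and $k\ge\rk B=4$. Thus for all $m\in\Z^g$,
\[
  B[m+a]\ge\delta(a)\coloneqq\sum_{i=1}^k\dist(l_i(a),\Z)^2.
\]
It follows that, with a constant $C$ independent of $a$, $b$ and $w$,
\[
  |\theta_{a,b}(\tau)|\le\sum_{m\in\Z^g}|w|^{B[m+a]/2}e^{-\pi\varepsilon|m+a|^2}\le C|w|^{\delta(a)/2}.
\]
As $a$ ranges over $[0,1]^g$, each $l_i(a)$ is uniformly distributed in $\R/\Z$. So the mean value of $\delta$ is $k\int_{-1/2}^{1/2}x^2\,dx=k/12\ge1/3$, and $\Phi(\tau)\le\frac16\log|w|+\log C$. Finally, $\log\det\Imm\tau=O(\log\log|w|^{-1})$.
\end{proof}

\subsection{Bounding the ramification}

\begin{proposition}\label{prop:liouville}
Suppose that $\kappa\ge12(n+1)$. Then $\Phi\circ\tau$ is harmonic on $\mathcal U$, and $d_s\in\{1,6\}$ for every $s\in S$.
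\end{proposition}
\begin{proof}
Put $c_s=r_s$ if $d_s=1$, and $c_s=12/d_s$ otherwise. By~\eqref{eq:ranks} we have $c_s\ge r_s$, with equality exactly when $d_s\in\{1,6\}$. The function
\[
  v(t)=u(t)-\sum_{s\in S}c_s\log|t-s|
\]
is subharmonic on $\C\setminus S$. By~\eqref{eq:negative} and Lemmas~\ref{lem:volume} and~\ref{lem:cusp},
\begin{align}
  v(t)&\le o\bigl(\log|t-s|^{-1}\bigr) &&\text{as }t\to s\in S,\label{eq:at-s}\\
  v(t)&\le\Bigl(12(n+1)-\sum_{s\in S}c_s\Bigr)\log|t|+O(1) &&\text{as }t\to\infty.\label{eq:at-infinity}
\end{align}
By~\eqref{eq:at-s}, the maximum principle applies to $v+\varepsilon\log|t-s|$ on a fixed small disc about $s$, for every $\varepsilon>0$. Hence $v$ is bounded above near $S$ and extends to a subharmonic function on $\C$.

Since $\sum c_s\ge\kappa\ge12(n+1)$, this extension is bounded above by~\eqref{eq:at-infinity}. By Liouville's theorem it is constant. So $u$ is harmonic, and so is $\Phi\circ\tau$ by Lemma~\ref{lem:subharmonic}. Moreover, \eqref{eq:at-infinity} now forces $\sum c_s=\kappa=12(n+1)$, and thus $c_s=r_s$ for all $s$.
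\end{proof}

\begin{proposition}\label{prop:upper}
If $n\ge3$, then $\kappa\le12n+11$.
\end{proposition}
\begin{proof}
Suppose not, so that Proposition~\ref{prop:liouville} applies. We will contradict Lemma~\ref{lem:global}. Note that $E$ is nondegenerate on every $J_t$-stable subspace of $V$.

\smallskip
\emph{Step 1: some real plane $P\subset V$ is stable under all $J_t$.}
Suppose that some $\theta_{a,b}\circ\tau$ has an isolated zero, and take a small disc centred there. By Hurwitz's theorem, $\theta_{a',b'}\circ\tau$ has a zero in this disc for all $(a',b')$ near $(a,b)$. By Jensen's formula, the sub-mean value inequality for $\log|\theta_{a',b'}\circ\tau|$ on this disc is then strict for a set of $(a',b')$ of positive measure. This is impossible, since $\Phi\circ\tau$ is harmonic.

So each $\theta_{a,b}\circ\tau$ vanishes everywhere or nowhere on $\mathcal U$. This means that the theta divisor of $Z_t$, as a subset $\Theta$ of the real torus $V^4/\Lambda'$, does not depend on $t$. Choose a point near which $\Theta$ is a real submanifold of codimension two. Its tangent space there is stable under every $J_t$, by continuity, because the points at which $\Theta$ is a $J_t$-complex submanifold are dense in $\Theta$. The $E^{\oplus4}$-orthogonal of this tangent space is a plane in $V^4$ stable under all $J_t$. Let $P$ be a nonzero projection of this plane to one of the four factors.

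\smallskip
\emph{Step 2: $\Gamma$ commutes with every $J_t$.}
Let $R\subset\operatorname{End}(V)$ be the algebra generated by the $J_t$. Then $P$ is a simple $R$-module. Let $W$ be its isotypic component, that is, the sum of all submodules of $V$ isomorphic to $P$. The group $\Gamma$ normalizes $R$, so it permutes the isotypic components, and their sum is direct.

If $T_sW\ne W$, then $T_s$ has trace zero on $\sum_kT_s^kW$. But its eigenvalues lie in $\{1,e^{\pm\pi i/3}\}$ and so have positive real part. Hence $W$ is $\Gamma$-stable, and Lemma~\ref{lem:global} gives $V=W\simeq P^{\oplus n}$ as an $R$-module.

Two complex structures on a real plane that agree on a nonzero vector are equal. Therefore each difference $J_{t'}-J_t$ is zero or invertible on $P$, and hence on $V$. One such difference is
\[
  T_sJ_tT_s^{-1}-J_t=[T_s-1,J_t]\,T_s^{-1}.
\]
It has rank at most $4<2n$, so it is zero.

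\smallskip
\emph{Step 3: $\Gamma$ preserves a complex line.}
Fix $J=J_t$. By Step~2, $\Gamma$ preserves the Euclidean metric defined by $E$ and $J$. Each $T_s\ne1$ is thus a rotation through $\pm\pi/3$ of the $J$-complex line $V_s=\operatorname{im}(T_s-1)$. It follows that
\[
  p_s=2-T_s-T_s^{-1}
\]
is the orthogonal projection onto $V_s$, and this formula shows that $p_s\Lambda\subset\Lambda$.

Let $x$ be a shortest nonzero vector of $\Lambda$. Then $p_sx=0$ or $p_sx=x$, since otherwise $p_sx$ would be a shorter one. In the first case $T_s$ fixes $x$ and $Jx$. In the second case $V_s=\R x+\R Jx$. Hence $\R x+\R Jx$ is stable under every $T_s$, contrary to Lemma~\ref{lem:global}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We saw that $b_2(X)\ge3$, and the upper bound is clear if $b_2(X)\le4$. Otherwise we pass to the deformation given by Proposition~\ref{prop:model}, which has the same Betti numbers. Propositions~\ref{prop:lower} and~\ref{prop:upper} then give~\eqref{eq:two-bounds}, so
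\[
  b_2(X)\le\kappa-4n+2\le8n+13.\qedhere
\]
\end{proof}

\end{document}
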